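# The Even Gap of the Two-Dimensional Quantum Ising Spin Glass Follows the Odd One

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum annealer conserves spin-flip parity, so its speed is limited by the gap to even excitations. Simulations of the two-dimensional Ising spin glass have suggested that this gap closes algebraically even though the odd gap closes super-algebraically, so that the spin-glass phase could be entered adiabatically in polynomial time. Here we prove that small odd gaps are passed on to the even sector. For Gaussian couplings and at any transverse field, boxes with a tiny odd gap, a much larger even gap and a magnetized corner force the ground state of a large sample to jump as the field varies. This bounds the even gap from above and the duration of every adiabatic schedule from below. With no further assumption, the even gap near a fixed field $\Gamma<1/15$ falls below $L^{-\zeta}$ for every $\zeta<\frac18\ln(1/15\Gamma)$. Under explicit hypotheses that express infinite-randomness scaling, or the droplet picture of the ordered phase, the closing is super-algebraic on the approach to the transition, or just past it. A second inequality, valid also for $\pm J$ couplings, shows that an algebraic even gap cannot coexist with infinite-randomness correlations at the critical point itself.

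## I. Introduction

Quantum annealing looks for the minimum of an Ising cost function by slowly lowering the field $\Gamma$ in

$$H(\Gamma)=-\sum_{\langle xy\rangle}J_{xy}\,\sigma_x\sigma_y-\Gamma\sum_x X_x .\tag{1}$$

Here $\sigma_x$ and $X_x$ are the third and first Pauli matrices, on an open or periodic square lattice of $N=L^2$ sites. The couplings are independent standard Gaussians unless stated otherwise. The parity $\prod_xX_x$ commutes with $H$, and the ground state $\Psi(\Gamma)$ is even. Two gaps can therefore be defined: the odd gap $\Delta=E_{0,\rm o}-E_{0,\rm e}$ and the even gap $\Delta_{\rm e}=E_{1,\rm e}-E_{0,\rm e}$. An ideal annealer feels only the second.

Bernaschi, González-Adalid Pemartín, Martín-Mayor and Parisi [1] simulated the $\pm J$ model up to $L=24$. At the critical field $\Gamma_{\rm c}$ they found a fat-tailed distribution of $1/\Delta$, which they attributed to an infinite-randomness fixed point. For the even gap they found $\Delta_{\rm e}\sim L^{-z_{\rm e}}$ with $z_{\rm e}=2.46(17)$. They concluded that an annealer can enter the spin-glass phase in its ground state in polynomial time, and that this should be universal in two dimensions. Brodoloni *et al.* [2] later found the fat tail of $1/\Delta$ for Gaussian couplings as well.

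Other work points the opposite way. Tang *et al.* [3] proved that the even gap of the critical random chain is stretched-exponentially small. Kovács, Shah and Juhász [4] obtained activated annealing times for random ferromagnets in up to three dimensions, using strong-disorder renormalization. Avoided crossings inside glassy phases have long been predicted from perturbative and scaling arguments [5–7]. However, the chain has no frustration, and the other arguments are not controlled near $\Gamma_{\rm c}$.

Our approach is to derive exact bounds on the even sector from information on the odd one. The main theorem uses no expansion in $\Gamma$, so it applies at the transition. It also bounds the annealing time directly, without the estimate $1/\Delta_{\rm e}^2$. All proofs are in **Methods**.

## II. The Ground State

### A. Rigid boxes

Fix $\Gamma_*>0$. Consider an $\ell\times\ell$ sample with open boundaries at field $\Gamma_*$. Let $m=\langle0_{\rm o}|\sigma_x|0_{\rm e}\rangle$ be the moment of its upper right corner spin between the lowest odd and even states. We call the sample **$(\varepsilon,\gamma)$-rigid** if

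$$\Delta\le\varepsilon,\qquad\Delta_{\rm e}\ge\gamma,\qquad|m|\ge\gamma,\tag{2}$$

and all its couplings obey the harmless cutoff $|J_{xy}|\le\ell^2$. Let $p_\ell(\varepsilon,\gamma)$ be the probability of this event. For $\varepsilon\ll\gamma$, a rigid box is an instance of the two-gap scenario: it reverses very slowly as a whole, and it has no comparably slow even excitation.

### B. A jump of the ground state

For an interval $I$ of fields, let $T_I$ be the infimum of the durations of continuous schedules $\Gamma(t)$ that cross $I$ while keeping the probability of the instantaneous ground state at least $9/10$. The schedule need not be monotonic and may depend on the sample.

**Theorem 1.** *There are constants $\kappa$ and $\ell_0$, depending only on $\Gamma_*$, with the following property. Let $\ell\ge\ell_0$, $L\ge3\ell$ and $0<\gamma\le1/\ell$. Put $\lambda=(\gamma/\ell)^5$, let $0<\varepsilon\le\lambda^{256}$, and write $p=p_\ell(\varepsilon,\gamma)$. With probability at least*

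$$1-\varepsilon^{1/8}-\exp\!\big(-L^2p^2\lambda^{\kappa\ell}\big),\tag{3}$$

*the $L\times L$ sample has an interval $I=[\Gamma_1,\Gamma_2]\subset[\Gamma_*-\lambda,\Gamma_*+\lambda]$ such that*

1. *$\Gamma_2-\Gamma_1\le\varepsilon^{1/4}$, and yet $|\langle\Psi(\Gamma_1)|\Psi(\Gamma_2)\rangle|\le0.44$;*
2. *$\min_I\Delta_{\rm e}\le\kappa\ell\sqrt\varepsilon$;*
3. *$T_I\ge\varepsilon^{-1/4}/(6N)$.*

The mechanism is as follows. Somewhere in the sample, two rigid boxes lie side by side, joined by a frustrated plaquette whose effective coupling changes sign as $\Gamma$ passes $\Gamma_*$. Their relative orientation, an even observable, must then reverse. It can only do so by the slow tunneling of a box.

Rare isolated clusters are a familiar source of small gaps [8,9]. With continuous couplings, however, decoupling a box to accuracy $\varepsilon$ is far too improbable. We need only accuracy $\lambda^{32}$, because the slow tunneling survives weak coupling to an arbitrary, possibly gapless, environment (Lemma 3). The price is the factor $\lambda^{\kappa\ell}$ in Eq. (3), whose logarithm grows essentially with the perimeter of the box and not with its area.

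### C. On the annealing time

Griffiths regions have a gap and a probability that are both exponentially small in their area [10]. We express this by the condition

$$p_\ell(\varepsilon_\ell,\ell^{-z})\ge\varepsilon_\ell^{\,b},\qquad\varepsilon_\ell=e^{-a\ell^2},\qquad\text{for all large }\ell,\tag{4}$$

with constants $a,b>0$ and $z\ge1$. In the usual rare-region estimate, $2/b$ is the dynamic exponent of the odd gap.

**Corollary 1.** *Suppose that Eq. (4) holds at $\Gamma_*$. Let $I$ be any open interval containing $\Gamma_*$, and let $\zeta<1/(2b)$. With probability tending to one as $L\to\infty$,*

$$\min_I\Delta_{\rm e}\le L^{-\zeta},\qquad T_I\ge L^{\zeta/2-2}.\tag{5}$$

**Corollary 2.** *Equation (4) holds at every $\Gamma_*>0$ with some finite $b$. For $\Gamma_*<1/15$, Eq. (5) holds for every $\zeta<\frac18\ln(1/15\Gamma_*)$.*

Corollary 2 is unconditional. For every power of $L$ there is a positive field, independent of $L$, that cannot be reached adiabatically within that time. By contrast, the classical ground state of the planar problem can be found in polynomial time [11].

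## III. Spectra of Excitations at the Transition

### A. Approaching the critical point

At an infinite-randomness transition, the Griffiths exponent of the odd gap diverges as $\Gamma\downarrow\Gamma_{\rm c}$ [9]. In our terms this is the following hypothesis.

**(H1)** For every $b>0$ and $\delta>0$, Eq. (4) holds at some field in $(\Gamma_{\rm c},\Gamma_{\rm c}+\delta)$.

Under (H1), Corollary 1 shows that the minimum of $\Delta_{\rm e}$ over $(\Gamma_{\rm c},\Gamma_{\rm c}+\delta)$ is smaller than every power of $L$. The time to cross this interval is larger than every power. A polynomial-time annealer then leaves the ground state before it reaches the transition.

### B. At the critical point

Here the couplings can be arbitrary, and the lattice can have any dimension. Consider two observables measured in Ref. [1], the autocorrelation and the spin-glass susceptibility:

$$C(\tau)=\frac1N\sum_x\langle\sigma_xe^{-\tau(H-E_{0,\rm e})}\sigma_x\rangle,\qquad\chi=\frac1N\sum_{x,y}\langle\sigma_x\sigma_y\rangle^2 .$$

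**Theorem 2.** *In every sample, $C(\tau)^2\le\chi/N+e^{-\tau\Delta_{\rm e}}$. Consequently, with a bar denoting the disorder average,*

$$\Pr\Big[\Delta_{\rm e}\le\frac{\ln N}{\tau}\Big]\ \ge\ \frac{\big[\,\overline{C(\tau)}-(2\overline\chi/N)^{1/2}\big]_+^2}{\overline{C(\tau)^2}} .\tag{6}$$

Suppose that $\overline\chi/N\le L^{-2\omega}$, and that $\overline{C(\tau)}\ge c(\ln\tau)^{-\rho}$ at $\ln\tau=L^{\psi'}$ for some $0<\psi'<\omega/\rho$. This is infinite-randomness scaling, in which $\omega/\rho$ equals the tunneling exponent $\psi$ [9]. Equation (6) then gives

$$\Delta_{\rm e}\le e^{-L^{\psi'}}\ln N$$

with probability at least $\overline{C(\tau)}/4$, which is only algebraically small. Hence every positive moment of $1/\Delta_{\rm e}$ is stretched-exponentially large. If $C(\tau)$ is also self-averaging, meaning $\overline{C^2}/\overline C^{\,2}\to1$, the probability tends to one.

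If instead $\overline{C(\tau)}\sim\tau^{-\tilde b}$ is self-averaging up to $\tau\sim L^{\omega/\tilde b}$, the same inequality gives $z_{\rm e}\ge\omega/\tilde b$. The estimates of Ref. [1], $2\omega\approx1.73$ and $\tilde b\approx0.6$, yield $z_{\rm e}\gtrsim1.4$, in agreement with their value of $z_{\rm e}$. Their data are thus consistent with Theorem 2. But a finite $z_{\rm e}$ and infinite-randomness correlations cannot both persist as $L\to\infty$.

### C. Entering the spin-glass phase

Even a conventional critical point would not save the annealer. In the droplet picture of the ordered phase, the odd gap of a typical box is exponentially small in its area [10]. Much less is enough.

**(H2)** For some $\alpha>1$ and $z\ge1$, $p_\ell(e^{-\ell^\alpha},\ell^{-z})\ge e^{-\ell}$ at $\Gamma_*$ for all large $\ell$.

**Corollary 3.** *Under (H2) there is $c>0$ such that, for any open interval $I\ni\Gamma_*$ and with probability tending to one,*

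$$\min_I\Delta_{\rm e}\le e^{-c(\ln L/\ln\ln L)^\alpha},\qquad T_I\ge e^{c(\ln L/\ln\ln L)^\alpha}.$$

The field $\Gamma_*$ may be arbitrarily close to $\Gamma_{\rm c}$.

Corollary 3 makes the two-gap scenario self-defeating. Suppose only that open boxes at $\Gamma_*$ have $\Delta\le e^{-\ell^\alpha}$ and $|m|\ge\ell^{-z}$ with probability bounded away from zero. Assume that the even gap of open samples were bounded below by a power of their size throughout $I$, with probability tending to one. Then (H2) would hold, and Corollary 3 would contradict the assumption.

## IV. Conclusions and Outlook

Parity does not shield an annealer from slow odd modes. For Gaussian couplings, no single power of $L$ bounds the adiabatic time, even for schedules that stop at positive fields. Either (H1) or (H2) rules out entering the spin-glass phase adiabatically in polynomial time. This reverses, for the Gaussian model, the conclusion that Ref. [1] proposed as universal.

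The results have definite limits.

- Theorems 1 and 2 and Corollary 2 are unconditional. We have not proved (H1), (H2) or infinite-randomness scaling, and the super-algebraic statements near $\Gamma_{\rm c}$ depend on them.
- Theorem 1 uses couplings close to zero, so it does not cover the $\pm J$ model. Theorem 2 does.
- The time bound concerns schedules that follow the ground state. It does not exclude diabatic shortcuts.
- The boxes in Theorem 1 are very rare, and we do not expect them at $L\le24$.

A proof of (H2) at small fixed field would make the super-algebraic closing unconditional there. An analogue of the frustrated plaquette built only from $\pm J$ bonds would extend Theorem 1 to the model of Ref. [1].

## Methods

### A. Basic tools

By the Perron–Frobenius theorem, the ground state is unique, positive in the $\sigma$ basis, and even. It depends analytically on $\Gamma>0$ and on the couplings. Let $s^x$ be the configuration $s$ with spin $x$ reversed. For a real function $f(s)$,

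$$\mathcal E(f):=\langle f\Psi|(H-E_{0,\rm e})|f\Psi\rangle=\frac\Gamma2\sum_{s,x}\Psi(s)\Psi(s^x)\,[f(s)-f(s^x)]^2 .$$

Taking the absolute value of $f$, or truncating it, cannot increase $\mathcal E$. The variational principle gives

$$\Delta_{\rm e}\operatorname{Var}f\le\mathcal E(f)\qquad\text{for even }f,\tag{7}$$

where the variance refers to the weights $\Psi(s)^2$.

**Lemma 1.** *The second odd level lies at least $\Delta_{\rm e}/6$ above the ground state.*

Comparisons of this type, with sharp constants, were proved for nonnegative matrices by Ding, Hu, Liu and Zhou [12]. We include a short proof of the weak form needed here.

*Proof.* Let $f_1\Psi$ and $f_2\Psi$ be the two lowest odd eigenstates, and put $f_\theta=f_1\cos\theta+f_2\sin\theta$. The average of $\langle|f_\theta|\rangle$ over $\theta$ is $\frac2\pi\langle(f_1^2+f_2^2)^{1/2}\rangle\le2\sqrt2/\pi$. So for some $\theta$ the even function $|f_\theta|$ has variance at least $1-8/\pi^2>1/6$. Also, $\mathcal E(|f_\theta|)$ is at most the second odd excitation energy. Apply Eq. (7). ∎

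**Lemma 2.** *Let $H=H_1+H_2+V$, where $H_1$ and $H_2$ act on disjoint sets of spins and have ground energies $E_1$ and $E_2$. If a projector $P$ satisfies $H_1-E_1\ge G(1-P)$, then a ground state $\Psi$ of $H$ obeys $\|(1-P)\Psi\|^2\le2\|V\|/G$.*

*Proof.* The ground energy is at most $E_1+E_2+\|V\|$ and at least $\langle H_1\rangle+E_2-\|V\|$. ∎

### B. Slow variables survive weak coupling

The next proof combines Kato's inequality with one step of the standard $L^p$ iteration.

**Lemma 3.** *Let $H=H_A+H_R+V$ be of the form (1). Here $H_A$ acts on $n$ spins and has even gap at least $\gamma$, $H_R$ acts on the other spins, and $V$ is diagonal with $\|V\|\le\gamma/6$. If $|f|\le1$ depends only on the spins of $A$, then*

$$\mathcal E(f)\le2\sqrt{\Gamma n\,\mathcal E_A(f)},$$

*where $\mathcal E_A$ is the form of the isolated system $A$.*

*Proof.* Let $\Phi_0$ be the ground state of $H_A$, and let $\langle\cdot\rangle_A$ be the average with weights $\Phi_0^2$. For a configuration $s$ of $A$, write $\Psi_s=\Psi(s,\cdot)$ and $w(s)=\|\Psi_s\|/\Phi_0(s)$. The function $w$ is even, and $\langle w^2\rangle_A=1$.

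Take the scalar product of row $s$ of $H\Psi=E\Psi$ with $\Psi_s$. Use $\langle\Psi_s|\Psi_{s^x}\rangle\le\|\Psi_s\|\|\Psi_{s^x}\|$, together with $H_R\ge E_R$ and $E\le E_A+E_R+\|V\|$. This gives the pointwise inequality

$$(H_A-E_A)(w\Phi_0)\le2\|V\|\,w\Phi_0 .$$

Multiply by $w^3\Phi_0$ and sum over $s$. Since $(u-v)(u^3-v^3)\ge\frac34(u^2-v^2)^2$, we obtain $\frac34\mathcal E_A(w^2)\le\frac\gamma3\langle w^4\rangle_A$. Equation (7) gives $\mathcal E_A(w^2)\ge\gamma(\langle w^4\rangle_A-1)$. Hence $\langle w^4\rangle_A\le2$.

Finally, by the Cauchy–Schwarz inequality,

$$\begin{aligned}\mathcal E(f)&\le\frac\Gamma2\sum_{s,\,x\in A}\Phi_0(s)\Phi_0(s^x)\,w(s)w(s^x)\,[f(s)-f(s^x)]^2\\&\le\mathcal E_A(f)^{1/2}\Big[2\Gamma\sum_{s,\,x\in A}\Phi_0(s)w(s)^2\,\Phi_0(s^x)w(s^x)^2\Big]^{1/2}.\end{aligned}$$

The last sum is at most $n\langle w^4\rangle_A\le2n$. ∎

### C. Proof of Theorem 1

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\ell\to\infty$, with constants depending only on $\Gamma_*$. We call $[\Gamma_*-\lambda,\Gamma_*+\lambda]$ the window.

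**1. The patch.** Take two adjacent boxes and four marked sites:

$$A=\{1-\ell,\dots,0\}^2,\qquad B=A+(\ell,0),$$

$$x=(0,0),\quad y=(1,0),\quad u=(0,1),\quad v=(1,1).$$

Set $K=\lambda^4$, $J_0=\lambda^{21}$ and $\eta=\lambda^{32}$. Call the patch *good* if two conditions hold.

- The boxes $A$ and $B$ are rigid, with corners $x$ and $y$ respectively. (For $B$ we use the mirror image of the definition.)
- Every other bond touching $A\cup B\cup\{u,v\}$ lies within $\eta$ of its target value. The targets are zero, except for

$$J_{xu}=J_{yv}=K,\qquad J_{uv}=J_0,\qquad J_{xy}=-J_0K^2/\Gamma_*^2 .$$

The second condition involves at most $8\ell+8$ bonds. So a patch is good with probability at least $p^2(\eta/3)^{8\ell+8}$. The lattice contains $\lfloor L/3\ell\rfloor^2$ translates with disjoint sets of bonds. The probability that none is good is therefore bounded by the exponential in Eq. (3). From now on we work with the first good patch in a fixed order.

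**2. The orientation of a box.** Let $\Phi_0$ and $\Phi_1$ be the lowest even and odd states of the isolated box $A$ at $\Gamma_*$. By Lemma 1, all its other levels lie at least $\gamma/6$ above the ground state. Let $P_A$ project onto these two states, and put

$$Z_A=|\Phi_0\rangle\langle\Phi_1|+|\Phi_1\rangle\langle\Phi_0| .$$

By parity, $P_A\sigma_xP_A=m_AZ_A$. We choose the sign of $\Phi_1$ so that $m_A\ge\gamma$.

Let $f=\Phi_1/\Phi_0$, and let $\phi_A$ be $f$ truncated to $[-1,1]$. Then $\phi_A$ is odd and $\mathcal E_A(\phi_A)\le\varepsilon$. Equation (7), applied to $|f|$, gives

$$\langle(|f|-1)^2\rangle_A=2(1-\langle|f|\rangle_A)\le2\operatorname{Var}|f|\le2\varepsilon/\gamma .$$

Both $|\phi_A-f|$ and $|\phi_Af-1|$ are at most $2\big||f|-1\big|$. Therefore

$$\|(\phi_A-Z_A)P_A\|=O\big(\sqrt{\varepsilon/\gamma}\big)=o(\gamma^2).\tag{8}$$

Make the same definitions for $B$, and put

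$$g=\phi_A\phi_B,\qquad P=P_AP_B,\qquad Z=Z_AZ_B,\qquad\mu=m_Am_B\ge\gamma^2 .$$

The even function $g$ is the relative orientation of the boxes. It stays fixed when $\Gamma$ or $J_{xy}$ varies.

**3. Estimates throughout the window.** Apply Lemma 2 with $H_1=H_A(\Gamma_*)+H_B(\Gamma_*)$. The perturbation $V$ consists of the change of field inside the boxes and the bonds leaving them, so $\|V\|=O(\ell^2\lambda)$. This gives $\|(1-P)\Psi\|=O(\ell\sqrt{\lambda/\gamma})=o(\gamma^2)$.

With Eq. (8), we get $\|g\Psi-Z\Psi\|=o(\gamma^2)$. Since $Z^2=P$ and $P\sigma_x\sigma_yP=\mu Z$, it follows that

$$\langle g^2\rangle=1-o(1),\qquad\langle\sigma_x\sigma_y\rangle=\mu\langle g\rangle+o(\gamma^2),\tag{9}$$

$$\operatorname{Cov}(g,\sigma_x\sigma_y)=\mu(1-\langle g\rangle^2)+o(\gamma^2).\tag{10}$$

The Hamiltonian $(\Gamma_*/\Gamma)H(\Gamma)$ has field $\Gamma_*$ and ground state $\Psi(\Gamma)$. It equals $H_A(\Gamma_*)+H_R+V$, where $V$ is diagonal and has norm $O(\ell^4\lambda)=o(\gamma)$. So Lemma 3 applies to $\phi_A$, and likewise to $\phi_B$. A spin flip changes at most one of these two factors, whence

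$$\mathcal E(g)\le\mathcal E(\phi_A)+\mathcal E(\phi_B)=O(\ell\sqrt\varepsilon).\tag{11}$$

**4. The preferred orientation reverses.** Fix $\Gamma$ in the window and attach the spin $u$ to $A$:

$$H_{A'}=H_A(\Gamma)-\Gamma X_u-K\sigma_x\sigma_u .$$

This differs from $H_A(\Gamma_*)-\Gamma X_u$ by $O(\ell^2\lambda)$ in norm. By the min–max principle, it has an even ground state $|0'\rangle$, an odd state $|1'\rangle$ at distance $\Delta'=O(\ell^2\lambda)$, and no other level within $\gamma/7$.

Write $m'_x=\langle1'|\sigma_x|0'\rangle$ and $m'_u=\langle1'|\sigma_u|0'\rangle$. Direct computation gives

$$[H_{A'},[H_{A'},\sigma_u]]=4\Gamma^2\sigma_u-4\Gamma K\sigma_xX_u .$$

Taking the matrix element between $\langle1'|$ and $|0'\rangle$,

$$(4\Gamma^2-\Delta'^2)\,m'_u=4\Gamma K\langle1'|\sigma_xX_u|0'\rangle .$$

Lemma 2 with $H_1=-\Gamma X_u$ shows that $\|(X_u-1)|0'\rangle\|=O(\sqrt K)=O(\lambda^2)$. Thus

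$$m'_u=(K/\Gamma)\,[m'_x+O(\ell^4\lambda^2)].\tag{12}$$

The same holds for $B'=B\cup\{v\}$.

Now apply Lemma 2 with $H_1=H_{A'}+H_{B'}$, for which $\|V\|=O(J_0)$. The state $\Psi$ lies within $O(\sqrt{J_0/\gamma})=O(K^2\lambda^2)$ of the subspace in which both $A'$ and $B'$ occupy their two lowest levels. On this subspace, $\sigma_x\sigma_y$ and $\sigma_u\sigma_v$ compress to multiples of the same operator of norm one. The coefficients are $m'_xm'_y$ and $m'_um'_v$. By Eq. (12),

$$\langle\sigma_u\sigma_v\rangle=(K/\Gamma)^2\,[\langle\sigma_x\sigma_y\rangle+O(\ell^4\lambda^2)].\tag{13}$$

Reversing all spins of $B'$ changes only the bonds that leave $B'$, and it cannot lower the energy of $\Psi$. Therefore

$$J_0\langle\sigma_u\sigma_v\rangle-J_0(K/\Gamma_*)^2\langle\sigma_x\sigma_y\rangle\ge-O(\ell\eta).$$

Insert Eq. (13) and divide by $J_0K^2=\lambda^{29}$:

$$(\Gamma^{-2}-\Gamma_*^{-2})\,\langle\sigma_x\sigma_y\rangle\ge-O(\ell^4\lambda^2).$$

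When $|\Gamma-\Gamma_*|\ge\lambda/2$, the prefactor has magnitude of order $\lambda$. Since $\ell^4\lambda=o(\gamma^2)$, Eq. (9) gives, within the window,

$$\langle g\rangle\ge-o(1)\ \text{ for }\Gamma\le\Gamma_*-\tfrac\lambda2,\qquad\langle g\rangle\le o(1)\ \text{ for }\Gamma\ge\Gamma_*+\tfrac\lambda2 .\tag{14}$$

**5. The reversal is sudden.** We average over one coupling, in the manner of Wegner [13]. Let $\delta Q=\sigma_x\sigma_y-\langle\sigma_x\sigma_y\rangle$. Linear response and the Cauchy–Schwarz inequality give

$$\frac{\partial\langle\sigma_x\sigma_y\rangle}{\partial J_{xy}}=2\langle\delta Q\,(H-E_{0,\rm e})^{-1}\delta Q\rangle\ge\frac{2\operatorname{Cov}(g,\sigma_x\sigma_y)^2}{\mathcal E(g)}\ge0 .$$

Where $|\langle g\rangle|\le0.9$, Eqs. (10) and (11) bound this derivative below by a constant times $\gamma^4/(\ell\sqrt\varepsilon)$. But $\langle\sigma_x\sigma_y\rangle$ can increase by at most 2 in total. So, for each $\Gamma$, the allowed values of $J_{xy}$ with $|\langle g\rangle|\le0.9$ have measure $O(\ell\sqrt\varepsilon/\gamma^4)$.

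Condition on which patch is the first good one, and on all couplings other than $J_{xy}$. Then $J_{xy}$ is a Gaussian restricted to an interval of length $2\eta$, with density at most $1/\eta$. Let $S$ be the set of fields in the window with $|\langle g\rangle|\le0.9$. By Fubini's theorem its expected measure is

$$O\big(\lambda\ell\sqrt\varepsilon/(\gamma^4\eta)\big)\le\sqrt\varepsilon/\eta\le\varepsilon^{3/8},$$

because $\varepsilon\le\eta^8$. By Markov's inequality, $|S|\le\varepsilon^{1/4}$ except with probability $\varepsilon^{1/8}$.

Since $\varepsilon^{1/4}<\lambda/2$, both ranges in Eq. (14) contain points outside $S$. At these points $\langle g\rangle>0.9$ and $\langle g\rangle<-0.9$ respectively. By continuity there is an interval $I=[\Gamma_1,\Gamma_2]\subset S$ with $\langle g\rangle=0.9$ at $\Gamma_1$ and $\langle g\rangle=-0.9$ at $\Gamma_2$.

**6. The three claims.** Since $\|g\|\le1$, the trace-distance bound gives

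$$1.8\le2\big(1-|\langle\Psi(\Gamma_1)|\Psi(\Gamma_2)\rangle|^2\big)^{1/2},$$

which proves claim 1.

At some point of $I$ we have $\langle g\rangle=0$, and there $\operatorname{Var}g\ge1/2$ by Eq. (9). Equations (7) and (11) prove claim 2.

A schedule that crosses $I$ contains a time interval during which $\Gamma(t)$ goes from one end to the other, say from $\Gamma_2$ to $\Gamma_1$, without leaving $I$. Let $\Theta(t)$ be the evolving state. During this interval, $|\langle\Psi(\Gamma_2)|\Theta(t)\rangle|$ changes at a rate of at most

$$\|H(\Gamma(t))-H(\Gamma_2)\|\le N\varepsilon^{1/4}.$$

It starts at no less than $\sqrt{0.9}$ and ends at no more than $0.44+\sqrt{0.1}$. The drop exceeds $1/6$, which proves claim 3. ∎

### D. Proof of Corollaries 1 and 3

In both cases take $\gamma=\ell^{-z}$. For large $\ell$ we have $\varepsilon\le\lambda^{256}$, the window lies in $I$, and $\lambda^{\kappa\ell}=e^{-O(\ell\ln\ell)}$, with a constant that now also depends on $z$.

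For Corollary 1, we may assume $\zeta>0$. Choose $\zeta<\zeta'<1/(2b)$, and take the smallest $\ell$ with $\varepsilon_\ell\le L^{-2\zeta'}$. Then $\ell=O(\sqrt{\ln L})$ and $\varepsilon_\ell=L^{-2\zeta'+o(1)}$. Hence

$$L^2p^2\lambda^{\kappa\ell}\ge L^{2-4b\zeta'-o(1)}\to\infty,$$

and Theorem 1 gives Eq. (5).

For Corollary 3, take $\ell=\lfloor c'\ln L/\ln\ln L\rfloor$, with $c'$ small enough that $p^2\lambda^{\kappa\ell}\ge1/L$. Theorem 1 applies with $\varepsilon=e^{-\ell^\alpha}$. The factor $N$ in claim 3 is negligible because $\alpha>1$. ∎

### E. Rigid boxes at weak field

We prove Corollary 2 with the exponential ansatz of Kirkwood and Thomas [14], in the fixed-point form of Datta and Kennedy [15]. Take an open box with $n=\ell^2$ sites and all couplings in $[1,2]$. This event has probability at least $e^{-4n}$. We show that, for $0<\Gamma\le1/15$,

$$\Delta\le\tfrac n5(15\Gamma)^n,\qquad\Delta_{\rm e}\ge3,\qquad|m|\ge0.9 .\tag{15}$$

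**Bond representation.** In the sector of parity $\pi=\pm1$, use the basis $(|s\rangle+\pi|{-s}\rangle)/\sqrt2$, with the corner spin of $s$ up. Label this vector $t_Y$, where $Y$ is the set of broken bonds of $s$. Define a commutative product by $t_Yt_{Y'}=t_{Y\triangle Y'}$. Let $\theta_e$ be the automorphism that changes the sign of $t_Y$ when $e\in Y$. Up to a constant,

$$H_\pi=\sum_eJ_e(1-\theta_e)-\Gamma\sum_x\pi_x\,t_{\partial x}.$$

Here $\partial x$ is the set of bonds at $x$, and $\pi_x=1$ except at the corner, where $\pi_x=\pi$.

**The eigenvector.** Put $W=\sum_{Y\ne\emptyset}W_Yt_Y$, $W_e=\sum_{Y\ni e}W_Yt_Y$ and $J(Y)=\sum_{e\in Y}J_e$. The equation $H_\pi e^W=E_\pi e^W$ is equivalent to

$$\sum_Y2J(Y)W_Yt_Y=E_\pi+\Gamma\sum_x\pi_xt_{\partial x}+\sum_eJ_e\big(e^{-2W_e}-1+2W_e\big).\tag{16}$$

Its components with $Y\neq\emptyset$ form a fixed-point equation for $W$. We use the norm $r=\max_e\sum_{Y\ni e}J(Y)|W_Y|$.

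In $\sum_eJ_eW_e^k$, a given bond $e'$ can appear only if it belongs to one of the $k$ factors. The total weight of such terms is therefore at most $kr^k$. So the image of $W$ has norm at most $|\Gamma|+r(e^{2r}-1)$. The same multilinear estimate bounds the Lipschitz constant by the derivative of $r(e^{2r}-1)$, which is below $1/2$ for $r\le0.1$.

For complex $|\Gamma|\le1/15$, the map is thus a contraction of the ball $r\le0.1$ into itself. Its fixed point is analytic in $\Gamma$. The $\emptyset$ component of Eq. (16) gives $|E_\pi|\le4n(e^{0.2}-1.2)\le n/10$.

**The gaps.** Conjugating by $e^W$,

$$e^{-W}(H_\pi-E_\pi)e^Wt_Y=2\sum_{e\in Y}J_e\,e^{-2W_e}t_Y .$$

The column $Y=\emptyset$ vanishes. Every other column differs from $2J(Y)t_Y$ by at most $2J(Y)(e^{0.2}-1)\le J(Y)/2$ in the $\ell^1$ norm, and $J(Y)\ge2$. By Gershgorin's theorem, for real $\Gamma$, $E_\pi$ is the lowest level of its sector, and the next level is at least 3 higher.

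A product of fewer than $n$ factors $t_{\partial x}$ equals $t_\emptyset$ only if every site occurs an even number of times. So the perturbation series of $E_+$ and $E_-$ agree below order $n$. The Schwarz lemma, applied to $E_--E_+$, gives the first bound in Eq. (15).

**The corner moment.** In this representation $m$ is the overlap of the ground states of $H_+$ and $H_-$. Since $\|H_+-H_-\|=2\Gamma$, Lemma 2 gives $1-m^2\le4\Gamma/3$. This completes Eq. (15).

Thus, for $\Gamma_*<1/15$, Eq. (4) holds with any $a<\ln(1/15\Gamma_*)$ and $b=4/a$. For a general $\Gamma_*$, take the couplings in $[R,2R]$ with $R=\max(1,30\Gamma_*)$, and rescale $H$ by $R$. This gives a finite $b$. Corollary 1 now yields Corollary 2. ∎

### F. Proof of Theorem 2

The numbers $\Psi(s)\langle s|e^{-\tau(H-E_{0,\rm e})}|s'\rangle\Psi(s')$ are nonnegative and sum to one. Under these weights, the overlap $q=N^{-1}\sum_xs_xs'_x$ has mean $C(\tau)$. Hence $C(\tau)^2$ is at most the second moment of $q$:

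$$C(\tau)^2\le\frac1{N^2}\sum_{x,y}\langle\sigma_x\sigma_y\,e^{-\tau(H-E_{0,\rm e})}\sigma_x\sigma_y\rangle .$$

The vector $\sigma_x\sigma_y\Psi$ is even and normalized. So each term is at most $\langle\sigma_x\sigma_y\rangle^2+e^{-\tau\Delta_{\rm e}}$, which proves the first statement.

Let $\mathcal B$ be the event $\Delta_{\rm e}\le\tau^{-1}\ln N$. Outside $\mathcal B$ we have $C(\tau)\le(2\chi/N)^{1/2}$, because $\chi\ge1$. The Cauchy–Schwarz inequality gives

$$\overline{C(\tau)}\le(2\overline\chi/N)^{1/2}+\big(\overline{C(\tau)^2}\,\Pr[\mathcal B]\big)^{1/2},$$

which is Eq. (6). The lower bound $\overline{C(\tau)}/4$ in Sec. III B follows because $0\le C\le1$ and, under the assumptions made there, $(2\overline\chi/N)^{1/2}\le\overline{C(\tau)}/2$ for large $L$. ∎
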